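\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{pro}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Lm}{\mathcal L}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title[Mean curvature flow with transport term]{A short proof of existence and regularity for mean curvature flow with transport term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Takasao and Tonegawa proved that the boundary of a bounded $C^1$ domain can be moved for all time, in Brakke's sense, by its mean curvature plus a vector field of subcritical Sobolev class. We give a short proof of their theorem, for all dimensions and the full range of exponents, in which smooth graphs in one higher dimension replace the Allen--Cahn approximation. The parity of the multiplicity and the regularity statements are recovered as well.
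\end{abstract}
\maketitle

\section{Introduction}
Let $u$ be a time-dependent vector field on $\Omega=\R^n$ or $\mathbb T^n$. Hypersurfaces $M_t\subset\Omega$ move by mean curvature flow with transport term $u$ if their normal velocity is
\begin{equation}\label{mcf}
v=h+u^\perp,\qquad u^\perp:=(u\cdot\nu)\nu,
\end{equation}
where $h$ is the mean curvature vector and $\nu$ a unit normal. Takasao and Tonegawa \cite{TT} constructed a global weak solution, starting from the boundary of any bounded $C^1$ domain, when $u\in L^q_{loc}([0,\infty);W^{1,p}(\Omega)^n)$ and
\begin{equation}\label{pq}
2<q<\infty,\qquad \frac{nq}{2(q-1)}<p<\infty,\qquad p\ge\frac43\ \text{ if }n=2.
\end{equation}
Their solution is a $C^1$ hypersurface for a short time, and it is almost everywhere $C^1$ wherever it has unit density. The purpose of this paper is to prove the same results by a simpler argument.

The proof in \cite{TT} passes to the limit in an Allen--Cahn equation. Most of its length is spent on showing that a diffuse interface behaves like a hypersurface. The discrepancy between the two halves of the energy has to be bounded pointwise, then bounded in an integral sense, and finally shown to vanish. Integrality requires a further analysis of the transition layers and of their tails.

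We approximate by actual hypersurfaces, so that none of these steps arises. For smooth $u$ we solve \eqref{mcf} for graphs in $\R^n\times\R$, starting from a very large multiple of a mollified characteristic function. Graphs never become singular. Huisken's formula applies to them with no discrepancy term, and together with a trace inequality it bounds their density ratios. By the pigeonhole principle there is a thick horizontal slab in which the graphs are almost vertical at most times. Seen from the middle of this slab they converge to cylinders, and the cross-sections of these cylinders are the solution. The approximation of $u$ is removed in the same limit. A single Gaussian inequality then gives unit density near $t=0$, as well as the height and mass bounds required by the local regularity theorem.

Several of the ideas are borrowed. With $u=0$, the graph equation is the regularization of the level set flow used by Evans and Spruck \cite{ES1}, who showed in \cite{ES4} that almost every level set is a Brakke flow. Obtaining a Brakke flow as the cross-section of a cylindrical limit is due to Ilmanen \cite{Ilm}, whose compactness proof is also the model for Proposition \ref{brakke}. Related uses of graphs appear in \cite{MS,SS}. The idea of closing the density estimate by combining monotonicity with the Meyers--Ziemer inequality comes from Liu, Sato and Tonegawa \cite{LST}, who treated $n=2,3$, and from \cite{TT}. Among later works on \eqref{mcf}, \cite{Tak} adds a forcing term by means of a modified Allen--Cahn equation, \cite{LT} reaches a critical class for curves, and \cite{KLT} studies generic level sets when $u$ is a rough gradient. For $u=0$ and $n\le7$, see also the construction by minimizing movements in \cite{DS}. What we add is the observation that tall graphs, viewed at a well-chosen height, yield the whole theorem of \cite{TT}. We are not aware of an earlier proof of that theorem which avoids phase fields.

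Section 2 contains the definitions and statements. The graphs are constructed in Section 3 and estimated in Section 4. Their limit is taken in Section 5 and identified in Section 6. Section 7 proves the main theorems, and Section 8 closes with two remarks. Apart from textbook facts on parabolic equations, singular integrals, rectifiable sets and $BV$ functions, the existence proof quotes only Theorems \ref{allard} and \ref{mz}. As in \cite{TT}, the regularity proof quotes the general regularity theory of unit density flows (Theorem \ref{kt}). No result proved in \cite{TT} is used, and no existence theorem for Brakke flows.

\section{Preliminaries and main results}
\subsection{Basic notation}
Points of $\R^{n+1}$ are written $X=(x,z)$, and $e_z$ is the vertical unit vector. The open ball $B_r(x)$ or $B_r(X)$ lies in the same space as its center, while $B_r\subset\R^n$ and $B_r^{n-1}\subset\R^{n-1}$ are centered at the origin. Functions and vector fields on $\R^n$ are regarded also as $z$-independent functions and horizontal fields on $\R^{n+1}$. Objects on $\mathbb T^n$ are identified with their periodic lifts. We write $m(\phi)=\int\phi\,dm$. The letter $c$ denotes constants depending only on the dimension and the exponents. Constants $C$ may depend also on the data, on a time $T$ and on a fixed compact set or test function, but never on the index $i$ of the approximation.

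For a Radon measure $m$ on $\R^{k+1}$, where $k=n-1$ or $n$, put
\[
D(m):=\sup_{Y,\ 0<r\le1}\frac{m(B_r(Y))}{r^k},\qquad
\rho_{Y,\tau}(X):=\frac{1}{(4\pi\tau)^{k/2}}e^{-\frac{|X-Y|^2}{4\tau}}.
\]
Covering space by a lattice of balls of radius $r$, we see that
\begin{equation}\label{gauss}
c^{-1}\sup_Y\frac{m(B_r(Y))}{r^k}\le\sup_Y m(\rho_{Y,\tau})\le c\sup_Y\frac{m(B_r(Y))}{r^k}
\quad\text{if }r^2\le\tau\le4r^2.
\end{equation}
Comparison of $\rho_{Y,\tau}$ with $\rho_{Y,2\tau}$ then gives
\begin{equation}\label{tail}
\int_{\{|X-Y|\ge d\}}\rho_{Y,\tau}\,dm\le cD(m)e^{-d^2/8\tau}\qquad(d\ge0,\ 0<\tau\le2).
\end{equation}

\subsection{Varifolds}
Our reference is \cite{Sim}. The weight of a varifold $V$ is $\|V\|$, and its first variation is $\delta V(g)=\int\dv_Sg\,dV(X,S)$. It has generalized mean curvature $h$ if $\delta V(g)=-\int g\cdot h\,d\|V\|$ for all $g\in C^1_c$. A Radon measure $m$ on $\R^{k+1}$ is rectifiable if $m=\theta\Hm^k\lfloor_M$ with $M$ countably $k$-rectifiable and $\theta>0$. Equivalently \cite[\S11]{Sim}, at $m$-a.e.\ $X$ the dilations $r^{-k}m(X+r\,\cdot)$ converge as $r\downarrow0$ to $\theta(X)\Hm^k\lfloor_P$, with $P$ a hyperplane and $0<\theta(X)<\infty$. Such a measure is the weight of exactly one rectifiable varifold. Both are called integral if $\theta$ is integer-valued, and of unit density if $\theta=1$. The zero measure is allowed.

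We use the following case of Allard's compactness theorem for rectifiable varifolds.
\begin{thm}[{\cite[5.6]{All}, \cite[42.7]{Sim}}]\label{allard}
Let $\Gamma_i\subset\R^{n+1}$ be smooth properly embedded hypersurfaces with $\sup_i\int_{\Gamma_i\cap K}(1+|h_i|)\,d\Hm^n<\infty$ for every compact $K$. Then a subsequence converges as varifolds to a rectifiable varifold.
\end{thm}

\subsection{Weak formulation of velocity}
\begin{definition}\label{def}
A family $\{V_t\}_{t\ge0}$ of $(n-1)$-varifolds in $\Omega$ is a generalized solution of \eqref{mcf} if the following hold for every $T<\infty$.
\begin{itemize}
\item[(a)] $V_t$ is integral for a.e.\ $t$.
\item[(b)] $\|V_t\|(\Omega)$ and $r^{1-n}\|V_t\|(B_r(x))$ are bounded uniformly in $t\le T$ and $B_r(x)\subset\Omega$.
\item[(c)] $V_t$ has generalized mean curvature $h$ for a.e.\ $t$, and $\int_0^T\!\int(|h|^2+|u|^2)\,d\|V_t\|dt<\infty$.
\item[(d)] For $0\le\phi\in C^1_c(\Omega\times[0,\infty))$ and $0\le t_1<t_2<\infty$,
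\begin{equation}\label{weak}
\|V_t\|(\phi(\cdot,t))\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int(\nabla\phi-\phi h)\cdot(h+u^\perp)+\partial_t\phi\ d\|V_t\|dt.
\end{equation}
\end{itemize}
\end{definition}
Here $u$ is understood as a trace, which is defined by density through the next inequality.
\begin{thm}[Meyers--Ziemer \cite{MZ}]\label{mz}
Let $1\le p_0<n$ and $s=\frac{p_0(n-1)}{n-p_0}$. For every Radon measure $m$ on $\R^n$ and every smooth $w$,
\begin{equation}\label{trace}
\Big(\int_{B_1(x)}|w|^s\,dm\Big)^{1/s}\le cD(m)^{1/s}\|w\|_{W^{1,p_0}(B_2(x))}.
\end{equation}
\end{thm}
The inequality in \cite{MZ} is $\int|\phi|\,dm\le c\sup_{y,r}r^{1-n}m(B_r(y))\int|\nabla\phi|\,dx$ for $\phi\in C^1_c(\R^n)$. To get \eqref{trace}, apply it to $m\lfloor_{B_1(x)}$ and $\phi=|\psi w|^s$, with $\psi$ a cut-off, and use the H\"older and Sobolev inequalities.

\subsection{Main results}
The two theorems below are Theorems 2.3 and 2.5 of \cite{TT}.
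\begin{thm}\label{exist}
Let $n\ge2$, let $p,q$ satisfy \eqref{pq}, and let $u\in L^q_{loc}([0,\infty);W^{1,p}(\Omega)^n)$. Let $\Omega_0\subset\Omega$ be a non-empty bounded domain with $C^1$ boundary $M_0$. Then there are $\{V_t\}_{t\ge0}$ and $\varphi$ with the following properties.
\begin{enumerate}
\item $\{V_t\}$ is a generalized solution of \eqref{mcf}, and $\|V_0\|=\Hm^{n-1}\lfloor_{M_0}$.
\item $\varphi\in BV_{loc}(\Omega\times[0,\infty))\cap C^{1/2}_{loc}([0,\infty);L^1(\Omega))$ and $\varphi(\cdot,0)=\chi_{\Omega_0}$. For every $t$, $\varphi(\cdot,t)$ is a characteristic function and $\|\nabla\varphi(\cdot,t)\|\le\|V_t\|$. For a.e.\ $t$, if $\|V_t\|=\theta\Hm^{n-1}\lfloor_{M_t}$ and $\|\nabla\varphi(\cdot,t)\|=\Hm^{n-1}\lfloor_{\tilde M_t}$, then up to $\Hm^{n-1}$-null sets $\tilde M_t\subset M_t$, and $\theta$ is odd on $\tilde M_t$ and even on $M_t\setminus\tilde M_t$.
\item The function $t\mapsto\|u(\cdot,t)\|_{L^s(\|V_t\|)}$ is in $L^q_{loc}([0,\infty))$ for $s=\frac{p(n-1)}{n-p}$ if $p<n$, and for all $2\le s<\infty$ if $p=n$. If $p>n$, the same holds for $\|u(\cdot,t)\|_{C^{1-n/p}(\Omega)}$.
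\item For some $T_1>0$ and a.e.\ $t\in[0,T_1)$, $V_t$ has unit density and $\|V_t\|=\|\nabla\varphi(\cdot,t)\|$.
\end{enumerate}
\end{thm}

Call $x\in\spt\|V_t\|$ a $C^{1,\zeta}$ regular point if, near $(x,t)$, the set $\bigcup_{t'}\spt\|V_{t'}\|\times\{t'\}$ is the graph of a function of $n-1$ space variables and time which is $C^{1,\zeta}$ in space and $C^{(1+\zeta)/2}$ in time. For a $C^{2,\alpha}$ regular point the classes are $C^{2,\alpha}$ and $C^{1,\alpha/2}$.

\begin{thm}\label{reg}
Let $\zeta=2-\frac np-\frac2q$ if $p<n$, and let $\zeta\in(0,1-\frac2q)$ be arbitrary if $p\ge n$. The solution constructed for Theorem \ref{exist} has these further properties.
\begin{enumerate}
\item Suppose $V_t$ has unit density in an open set $U$ for a.e.\ $t\in(t_1,t_2)$. Then, for a.e.\ such $t$, all points of $U\cap\spt\|V_t\|$ outside a relatively closed $\Hm^{n-1}$-null set are $C^{1,\zeta}$ regular.
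\item For some $T_2>0$ and all $t\in(0,T_2)$, every point of $\spt\|V_t\|$ is $C^{1,\zeta}$ regular.
\item If $u$ is also bounded and parabolically $\alpha$-H\"older continuous on each $\Omega\times[0,T]$, $0<\alpha<1$, then (1) and (2) hold with $C^{2,\alpha}$ in place of $C^{1,\zeta}$, and \eqref{mcf} holds classically at these points.
\item As $t\downarrow0$, the Hausdorff distance between $\spt\|V_t\|$ and $M_0$ is $o(\sqrt t)$. Moreover, $M_0$ is covered by finitely many rotated copies of a cylinder $B_R^{n-1}\times(-R,R)$, centered on $M_0$, in each of which $\spt\|V_t\|$ is for small $t$ a graph converging in $C^1$ to the graph representing $M_0$.
\end{enumerate}
\end{thm}

We fix the exponents once and for all. If $p<n$, let $p_0=p$. If $p\ge n$, let $p_0<n$ be so close to $n$ that \eqref{pq} holds for $p_0$, which is possible since $q>2$. Set
\begin{equation}\label{exp}
s:=\frac{p_0(n-1)}{n-p_0},\qquad\gamma:=\frac{n-1}{s},\qquad\zeta:=1-\gamma-\frac2q=2-\frac n{p_0}-\frac2q.
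\end{equation}
Condition \eqref{pq} gives $\zeta>0$, and also $p_0\ge\frac{2n}{n+1}$, that is, $s\ge2$. When $p\ge n$, this $\zeta$ is as close to $1-\frac2q$ as we please. The construction of the solution does not depend on $p_0$.

\section{Graphical flow with transport term}
A vertical cylinder $M_t\times\R$ satisfies \eqref{mcf} exactly when $M_t$ does. This suggests looking for the solution among the limits of steep graphs.

For a smooth function $f(x,t)$ let $E_t=\{z<f(x,t)\}$, $\Gamma_t=\partial E_t$ and $\mu_t=\Hm^n\lfloor_{\Gamma_t}$. With $W=\sqrt{1+|\nabla f|^2}$ we have
\[
\nu=(\nabla f,-1)/W,\qquad\nabla\chi_{E_t}=\nu\mu_t,\qquad h=-\dv(\nabla f/W)\nu,\qquad v=-(\partial_tf/W)\nu.
\]
So $\Gamma_t$ satisfies \eqref{mcf} if and only if
\begin{equation}\label{pde}
\partial_tf+u\cdot\nabla f=\sum_{j,k}a_{jk}\partial_j\partial_kf,\qquad a_{jk}:=\delta_{jk}-\frac{\partial_jf\,\partial_kf}{1+|\nabla f|^2}.
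\end{equation}
In that case the first variation formula gives, for $\Phi\in C^1_c(\R^{n+1}\times[0,\infty))$,
\begin{equation}\label{evol}
\frac d{dt}\mu_t(\Phi)=\int(\nabla\Phi-\Phi h)\cdot(h+u^\perp)+\partial_t\Phi\ d\mu_t.
\end{equation}

\begin{lem}\label{smooth}
If $u$ and the initial datum are smooth and periodic in $x$ with a common period, then \eqref{pde} has a smooth periodic solution for all $t\ge0$.
\end{lem}
\begin{proof}
The maximum principle bounds $|f|$. Differentiating \eqref{pde}, we find that $g=|\nabla f|^2$ satisfies $\partial_tg\le\sum a_{jk}\partial_j\partial_kg+b\cdot\nabla g+2|\nabla u|g$ with a smooth field $b$. Thus $\nabla f$ is bounded on bounded time intervals, and there the equation is uniformly parabolic. The H\"older gradient estimate and the Schauder estimates \cite[Chapters IV and VI]{LSU} bound all derivatives, so the short-time solution extends to all times.
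\end{proof}

\subsection{The approximate solutions}
Choose $u_i\in C_c^\infty(\Omega\times(0,\infty))^n$ within distance $2^{-i}$ of $\chi_{(0,i)}(t)u$ in $L^q((0,\infty);W^{1,p}(\Omega)^n)$. The function
\[
\lambda(t):=1+\|u(\cdot,t)\|_{W^{1,p}(\Omega)}+\sum_i\|u_i(\cdot,t)-\chi_{(0,i)}(t)u(\cdot,t)\|_{W^{1,p}(\Omega)}
\]
belongs to $L^q_{loc}([0,\infty))$, and whenever $\lambda(t)<\infty$ and $t>0$,
\begin{equation}\label{ui}
\sup_{i,x}\|u_i(\cdot,t)\|_{W^{1,p}(B_2(x))}\le c\lambda(t),\qquad u_i(\cdot,t)\to u(\cdot,t)\ \text{ in }W^{1,p}_{loc}.
\end{equation}
Extend the inner unit normal of $M_0$ to a uniformly continuous field $\mathbf n$ on $\R^n$ with $|\mathbf n|\le1$. Fix $r_0\in(0,1)$ such that $|\mathbf n(x)-\mathbf n(y)|\le\frac12$ for $|x-y|\le4r_0$. Let $\eta_i\ge0$ be a standard mollifier supported in $B_{r_0/i}$.

If $\Omega=\R^n$, take $R_i\ge i$ such that $u_i$ and $\eta_i*\chi_{\Omega_0}$ vanish for $x\notin B_{R_i}$, and extend both periodically with period $10R_i$. A ball of radius $2$ meets at most one copy of $B_{R_i}$, and on a given bounded set nothing changes for large $i$. In particular \eqref{ui} remains true.

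Let $J_i\ge2^i\,i\,\Lm^n(B_i)$ be an integer. Let $\tilde f_i$ solve \eqref{pde} with the field $u_i$ and the initial datum $2iJ_i\,\eta_i*\chi_{\Omega_0}$. The interval $(0,2iJ_i)$ contains $J_i$ disjoint open intervals of length $2i$, and their preimages under $\tilde f_i$ are disjoint. So one of them, say $(a_i-i,a_i+i)$, has a preimage of measure at most $2^{-i}$ in $B_i\times(0,i)$. We define $f_i:=\tilde f_i-a_i$. It solves the same equation, and
\begin{equation}\label{pigeon}
\Lm^{n+1}\big(\{(x,t)\in B_i\times(0,i):|f_i(x,t)|<i\}\big)\le2^{-i}.
\end{equation}
The objects associated with $f_i$ are denoted by $E^i_t$, $\Gamma^i_t$, $\mu^i_t$, $\nu_i$ and $h_i$.

\begin{lem}\label{init}
We have $\sup_iD(\mu^i_0)<\infty$. Moreover $\chi_{E^i_0}\to\chi_{\Omega_0\times\R}$ in $L^1_{loc}$ and $\mu^i_0\to\Hm^n\lfloor_{M_0\times\R}$.
\end{lem}
\begin{proof}
Write $f=f_i(\cdot,0)$. The assertions are local, so we may ignore the periodic extension. Then $\nabla f$ is a positive multiple of $\eta_i*(\mathbf n\,\Hm^{n-1}\lfloor_{M_0})$. On each ball $B_{r_0}(x)$ we therefore have $|\nabla f|\le2e\cdot\nabla f$ for a constant unit vector $e$: take $e=\mathbf n(y)$ with $y\in M_0\cap B_{2r_0}(x)$, and note that $\nabla f=0$ if there is no such $y$. Integrating along lines parallel to $e$, we get for $r\le r_0$
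\[
\mu^i_0(B_r((x,z)))\le\int_{B_r(x)\cap\{|f-z|<r\}}(1+2e\cdot\nabla f)\,d\Lm^n\le cr^n.
\]
Radii in $[r_0,1]$ are handled by covering.

Outside the $r_0/i$-neighborhood of $M_0$ we have $f\ge i$ in $\Omega_0$ and $f\le-i$ in its complement. This gives the convergence of the sets, and hence $\nabla\chi_{E^i_0}\to\mathbf n\,\Hm^n\lfloor_{M_0\times\R}$ as measures. The uniform continuity of $\mathbf n$ gives $|\nabla f|\le(1+o(1))\,\mathbf n\cdot\nabla f$. So for $0\le\Phi\in C_c(\R^{n+1})$,
\[
\mu^i_0(\Phi)\le\int\Phi(x,f(x))\,dx+(1+o(1))\int\Phi\,\mathbf n\cdot d\nabla\chi_{E^i_0}\longrightarrow\int_{M_0\times\R}\Phi\,d\Hm^n.
\]
The opposite inequality is the lower semicontinuity of perimeter.
\end{proof}

\section{Density ratio upper bound and monotonicity formula}
The next theorem contains all the uniform estimates that we need.
\begin{thm}\label{est}
For each $T<\infty$ there is $C$ such that, for all $i$ and $Y\in\R^{n+1}$,
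\begin{equation}\label{bounds}
\sup_{t\le T}D(\mu^i_t)\le C,\qquad\int_0^T\!\!\int_{B_1(Y)}(|h_i|^2+|u_i|^2)\,d\mu^i_tdt\le C.
\end{equation}
Moreover, if $0\le t_0<t_1\le\min\{T,t_0+1\}$ and $0<\tau\le1$, then
\begin{equation}\label{mono}
\mu^i_{t_1}(\rho_{Y,\tau})\le\mu^i_{t_0}(\rho_{Y,\tau+t_1-t_0})+C(t_1-t_0)^\zeta.
\end{equation}
\end{thm}
We first check that the extra dimension costs nothing in the trace inequality, because $u$ does not depend on $z$.
\begin{lem}\label{tr}
Let $\mu$ be a Radon measure on $\R^{n+1}$ and let $w$ be smooth on $\R^n$. For $X=(x,z)$ and $0<r\le1$,
\[
\int_{B_r(X)}|w|^2\,d\mu\le cD(\mu)\,r^{n-2\gamma}\|w\|^2_{W^{1,p}(B_2(x))}.
\]
\end{lem}
\begin{proof}
Let $m$ be the projection of $r^{-1}\mu\lfloor_{B_r(X)}$ to $\R^n$. Its total mass is at most $D(\mu)r^{n-1}$. For $r'\le r$, the part of $B_r(X)$ above a ball of radius $r'$ is covered by $cr/r'$ balls of radius $r'$. Hence $D(m)\le cD(\mu)$. By H\"older's inequality and \eqref{trace},
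\[
\int|w|^2\,dm\le c\big(D(\mu)r^{n-1}\big)^{1-2/s}D(\mu)^{2/s}\|w\|^2_{W^{1,p}(B_2(x))}.
\]
Multiply by $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
We omit $i$. Let $\rho=\rho_{Y,\tau+t_1-t}$. Since $f$ is smooth and periodic, $\rho$ may be used in \eqref{evol} and in the divergence theorem. Following Huisken \cite{Hui}, we combine \eqref{evol} with
\[
\partial_t\rho+\dv_{\Gamma_t}\nabla\rho+\frac{|(\nabla\rho)^\perp|^2}{\rho}=0,\qquad\int\dv_{\Gamma_t}\nabla\rho\,d\mu_t=-\int h\cdot\nabla\rho\,d\mu_t.
\]
With $\xi=h-(\nabla\rho)^\perp/\rho$, the result is
\[
\frac d{dt}\mu_t(\rho)=-\int\rho\,(|\xi|^2+\xi\cdot u)\,d\mu_t\le\frac14\int\rho|u|^2\,d\mu_t\le\frac{cD(\mu_t)\lambda(t)^2}{(t_1-t)^{\gamma}}
\]
for $t_0<t<t_1$. The last step uses \eqref{gauss} for the measure $|u|^2\mu_t$ with $4r^2=\tau+t_1-t$, Lemma \ref{tr} and \eqref{ui}. Since $\gamma<1-\frac2q$, H\"older's inequality in time gives
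\begin{equation}\label{pre}
\mu_{t_1}(\rho_{Y,\tau})\le\mu_{t_0}(\rho_{Y,\tau+t_1-t_0})+c\|\lambda\|^2_{L^q(0,T)}(t_1-t_0)^\zeta\sup_{[t_0,t_1]}D(\mu_t).
\end{equation}
The supremum is finite because $\nabla f$ is bounded. By \eqref{gauss} and \eqref{pre} there is $\delta\in(0,1]$, independent of $i$, such that
\[
D(\mu_{t_1})\le cD(\mu_{t_0})+\tfrac12\sup_{[t_0,t_1]}D(\mu_t)\qquad\text{if }t_1-t_0\le\delta.
\]
Thus $D(\mu_t)\le2cD(\mu_{t_0})$ on $[t_0,t_0+\delta]\cap[0,T]$. Starting from Lemma \ref{init} and iterating at most $T/\delta+1$ times, we obtain the density bound. Now \eqref{pre} becomes \eqref{mono}, and Lemma \ref{tr} gives the bound for $u$. For the bound on $h$, take $\Phi=\psi^2$ in \eqref{evol}, where $\psi$ is a cut-off for $B_1(Y)$ in $B_2(Y)$. By Young's inequality,
\[
\frac d{dt}\mu_t(\psi^2)+\frac12\int\psi^2|h|^2\,d\mu_t\le\int(5|\nabla\psi|^2+2\psi^2|u|^2)\,d\mu_t,
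\]
and it remains to integrate in time.
\end{proof}

\section{Existence of limit measures}
The integral of $|\nu_i\cdot e_z|$ over a part of $\Gamma^i_t$ is the measure of its projection to $\R^n$. Since the bounds in \eqref{pigeon} are summable, for a.e.\ $t$ we have
\begin{equation}\label{tilt}
\lim_{i\to\infty}\int_K|\nu_i\cdot e_z|\,d\mu^i_t=0\qquad\text{for every compact }K\subset\R^{n+1}.
\end{equation}

\begin{pro}\label{limit}
Along a subsequence, for every $t\ge0$,
\[
\mu^i_t\to\mu_t\ \text{ as Radon measures},\qquad\chi_{E^i_t}\to\varphi(\cdot,t)\ \text{ in }L^1_{loc}(\R^{n+1}).
\]
Each $\varphi(\cdot,t)$ is a characteristic function independent of $z$, and $\varphi$ belongs to $BV_{loc}(\R^n\times[0,\infty))$ and to $C^{1/2}_{loc}([0,\infty);L^1_{loc}(\R^n))$.
\end{pro}
\begin{proof}
For $\Phi\in C^1_c(\R^{n+1})$, the functions $t\mapsto\mu^i_t(\Phi)$ are bounded in $W^{1,1}(0,T)$ by \eqref{evol} and \eqref{bounds}. Helly's selection theorem, applied to a countable dense family of $\Phi$, gives the first convergence. Next, $|\partial_tf_i|\,dx$ is the projection of $|h_i+u_i^\perp|\,\mu^i_t$. So for compact $K$ and $t_1<t_2\le T$,
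\[
\int_K|\chi_{E^i_{t_2}}-\chi_{E^i_{t_1}}|\,dX\le\int_{t_1}^{t_2}\!\!\int_K|h_i+u_i^\perp|\,d\mu^i_tdt\le C\sqrt{t_2-t_1}.
\]
Together with $\|\nabla\chi_{E^i_t}\|=\mu^i_t$, these inequalities also bound $\chi_{E^i_t}$ locally in $BV$ of space-time. The compactness theorem for $BV$ and the Arzel\`a--Ascoli theorem give the second convergence and the regularity of $\varphi$. By \eqref{tilt}, $\partial_z\varphi(\cdot,t)=0$ for a.e.\ $t$, and hence for all $t$ by continuity.
\end{proof}

We keep this subsequence from now on. Fix $0\le\kappa\in C_c^\infty((-1,1))$ with $\int\kappa=1$, regarded as a function of $z$, and define measures on $\R^n$ by
\[
\sigma_t(\phi):=\mu_t(\kappa\phi).
\]
If $\Omega=\mathbb T^n$, then $\sigma_t$ and $\varphi$ are periodic. For $r\le1$ the set $B_r(x)\times(-1,1)$ is covered by $c/r$ balls of radius $r$. Thus \eqref{bounds}, the lower semicontinuity of perimeter and Lemma \ref{init} give, for all $t\le T$,
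\begin{equation}\label{sigma}
D(\sigma_t)\le C,\quad\|\nabla\varphi(\cdot,t)\|\le\sigma_t,\quad\sigma_0=\Hm^{n-1}\lfloor_{M_0},\quad\varphi(\cdot,0)=\chi_{\Omega_0}.
\end{equation}
Summing \eqref{bounds} over unit balls, we also have
\begin{equation}\label{Q}
\int_0^TQ_i(t)\,dt\le C,\qquad\text{where }Q_i(t):=\int e^{-|X|}|h_i|^2\,d\mu^i_t.
\end{equation}
\begin{definition}
A time $t>0$ is \emph{good} if $\lambda(t)<\infty$, \eqref{tilt} holds and $\liminf_iQ_i(t)<\infty$.
\end{definition}
By Fatou's lemma almost every time is good.

\section{Rectifiability and integrality of limit measures}
\subsection{Limits of smooth boundaries}
The following proposition is known: integrality is due to Allard \cite[6.4]{All} and parity to White \cite[Theorem 1.2]{Whi}. For completeness we include a proof. It uses the method of Allard's strong constancy lemma \cite{All2}, in the manner of \cite{DDG,DeR}.

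\begin{pro}\label{parity}
Let $E_i\subset\R^{n+1}$ be smooth open sets whose boundaries $\Gamma_i$ satisfy the hypothesis of Theorem \ref{allard}. Suppose that $\mu_i:=\Hm^n\lfloor_{\Gamma_i}\to\mu$ and that $\chi_{E_i}\to\chi_E$ in $L^1_{loc}$. Then $\mu$ and $\frac12(\mu-\|\nabla\chi_E\|)$ are integral, and $\Gamma_i$ converges to the varifold of $\mu$.
\end{pro}
\begin{proof}
By Theorem \ref{allard}, every subsequential varifold limit is rectifiable, and so is determined by $\mu$. This proves the last claim, and we may now pass to subsequences freely. Since $\Hm^n\lfloor_{\partial^*E}=\|\nabla\chi_E\|\le\mu$, where $\partial^*E$ is the reduced boundary, we must show that the density $\theta$ of $\mu$ is a.e.\ an integer, odd precisely on $\partial^*E$.

Assume $|h_i|\mu_i\to\beta$. At $\mu$-a.e.\ $X$ the dilations of $\mu$ converge to $\theta\Hm^n\lfloor_P$, and $\beta(B_r(X))=O(r^n)$. Also, by the theorems of De Giorgi and Federer \cite[3.59, 3.61]{AFP}, at $\mu$-a.e.\ $X$ the dilations of $E$ converge to a half-space if $X\in\partial^*E$, and to $\emptyset$ or $\R^{n+1}$ otherwise. The half-space is bounded by $P$, since $\|\nabla\chi_E\|\le\mu$. Dilation by $1/r$ multiplies $\int|h_i|\,d\mu_i$ by $r^{1-n}$. Hence a diagonal sequence of dilated sets again satisfies our hypotheses. After a rotation we are reduced to the case where $\mu=\theta\Hm^n\lfloor_{\{z=0\}}$, with $\theta$ constant, and $\chi_E$ is constant on each side of $\{z=0\}$.

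Take $0\le\psi\in C_c^\infty(\R^{n+1})$ with $\psi=1$ on $B_1\times[-1,1]$, and set
\[
N_i(x):=\sum_{z:\,(x,z)\in\Gamma_i}\psi(x,z).
\]
For $g\in C_c^\infty(\R^n)$ the area formula gives $\int gN_i\,dx=\int g\psi|\nu_i\cdot e_z|\,d\mu_i$. So $N_i\to\theta\psi(\cdot,0)$ as distributions. Let $S_i=I-\nu_i\otimes\nu_i$. The divergence theorem on $\Gamma_i$ for the field $\psi ge_k$, $k\le n$, gives
\[
\int N_i\,\partial_kg\,dx=\int\psi\big(|\nu_i\cdot e_z|e_k-S_ie_k\big)\cdot\nabla g\,d\mu_i-\int g\,e_k\cdot(S_i\nabla\psi+\psi h_i)\,d\mu_i.
\]
Thus $\nabla N_i=\dv A_i+F_i$ for measures $A_i,F_i$ supported in a fixed ball. The mass of $F_i$ is bounded, and that of $A_i$ tends to $0$ by varifold convergence. Mollifying at a scale so small that $N_i$ changes by $o(1)$ in $L^1$, we may for the moment treat all three as smooth. If $G$ is the fundamental solution of the Laplacian, then
\[
N_i=G*\dv\dv A_i+\nabla G*F_i.
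\]
The first term tends to $0$ as a distribution. It also tends to $0$ in measure, by the Calder\'on--Zygmund weak type $(1,1)$ inequality \cite[Chapters II and III]{Ste}. The second term is precompact in $L^1_{loc}$, because $\nabla G\in L^1_{loc}$, so it converges in $L^1_{loc}$ to its distributional limit $\theta\psi(\cdot,0)$. Therefore the original $N_i$ converge to $\theta$ in measure on $B_1$.

By Fubini's theorem we may choose $a\in(0,1)$ and a subsequence with $\chi_{E_i}(\cdot,\pm a)\to\chi_E(\cdot,\pm a)$ in $L^1(B_1)$. We have $\mu_i(\spt\psi\cap\{|z|\ge a\})\to0$. By this and Sard's theorem, for all $x\in B_1$ outside a set of measure $o(1)$, the vertical line through $x$ meets $\Gamma_i\cap\spt\psi$ transversally and only in $\{|z|<a\}$. For such $x$, $N_i(x)$ is the number of crossings, which is odd exactly when $\chi_{E_i}(x,a)\ne\chi_{E_i}(x,-a)$. Hence $\theta$ is an integer, and it is odd exactly when $E$ is a half-space.
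\end{proof}

\subsection{The limit is a cylinder}
\begin{pro}\label{cyl}
Let $t$ be good. Then $\mu_t=\sigma_t\times\Lm^1$, and $\sigma_t$ and $\frac12(\sigma_t-\|\nabla\varphi(\cdot,t)\|)$ are integral. The varifold $V_t$ of $\sigma_t$ has generalized mean curvature $h\in L^2_{loc}(\sigma_t)$, and $h=h^\perp$. Along any subsequence on which $Q_i(t)$ is bounded,
\begin{align}
\int\kappa\,(g\cdot\nu_i)(g'\cdot\nu_i)\,d\mu^i_t&\to\int(g\cdot\nu)(g'\cdot\nu)\,d\sigma_t,\label{c1}\\
\int\kappa\,g\cdot h_i\,d\mu^i_t&\to\int g\cdot h\,d\sigma_t,\label{c2}\\
\liminf_i\int\kappa\phi|h_i|^2\,d\mu^i_t&\ge\int\phi|h|^2\,d\sigma_t\label{c3}
\end{align}
for all $g,g'\in C_c(\R^n;\R^n)$ and $0\le\phi\in C_c(\R^n)$.
\end{pro}
\begin{proof}
Fix such a subsequence. For $\Phi\in C^1_c(\R^{n+1})$, the divergence theorem on $\Gamma^i_t$ for the field $\Phi e_z$ reads
\[
\int\partial_z\Phi\,d\mu^i_t=\int(\nu_i\cdot e_z)\,\nu_i\cdot(\nabla\Phi-\Phi h_i)\,d\mu^i_t.
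\]
The right side tends to $0$ by \eqref{tilt} and the Cauchy--Schwarz inequality. So $\mu_t$ is invariant under vertical translations, that is, $\mu_t=\sigma_t\times\Lm^1$.

If a product $m\times\Lm^1$ is integral, then so is $m$. Indeed, the dilations of the product are the products of the dilations of $m$ with $\Lm^1$. Each tangent plane is therefore of the form $P\times\R$, and $m$ has the tangent plane $P$ with the same multiplicity. Proposition \ref{parity}, applied to $E^i_t$, now gives both integrality claims and \eqref{c1}.

For $g\in C^1_c(B_R;\R^n)$ we have $\dv_{P\times\R}(\kappa g)=\kappa\dv_Pg$. So varifold convergence gives $-\delta V_t(g)=\lim\int\kappa\,g\cdot h_i\,d\mu^i_t$. As $h_i$ is parallel to $\nu_i$, the Cauchy--Schwarz inequality and \eqref{c1} yield
\[
|\delta V_t(g)|\le C(R)\sup_iQ_i(t)^{1/2}\,\|g^\perp\|_{L^2(\sigma_t)}.
\]
By the Riesz representation theorem, $h$ exists, is locally square integrable and is normal. This proves \eqref{c2} for $g\in C^1_c$, and uniform approximation extends it to $g\in C_c$. Finally, $|h_i|^2\ge2g\cdot h_i-|g|^2$ shows that the left side of \eqref{c3} is at least $\int\phi\,(2g\cdot h-|g|^2)\,d\sigma_t$. Let $g\to h$ in $L^2(\phi\sigma_t)$.
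\end{proof}

\section{Proof of the main theorems}
We have defined $V_t$ for good $t$. Let $V_0$ be the varifold of $M_0$. At the remaining times let $V_t=\sigma_t\times\delta_{P_0}$, with $P_0$ any fixed hyperplane. Then $\|V_t\|=\sigma_t$ for all $t$. The fields $\nu\otimes\nu$ and $h$ may be taken measurable in $(x,t)$, since they are obtained from the Borel family $\sigma_t$ by blow-up and by differentiation of measures.

\subsection{Existence}
\begin{pro}\label{brakke}
For every compact $K\subset\R^n$, $\int_0^T\!\int_K(|h|^2+|u|^2)\,d\sigma_tdt<\infty$. Inequality \eqref{weak} holds.
\end{pro}
\begin{proof}
By \eqref{c3}, $\int_K|h|^2\,d\sigma_t\le C\liminf_iQ_i(t)$ at good times. The first claim thus follows from \eqref{Q}, Fatou's lemma, \eqref{trace} and \eqref{sigma}.

For \eqref{weak} we may assume $0\le\phi\in C^1_c(\R^n\times[0,\infty))$, using a partition of unity if $\Omega=\mathbb T^n$. Integrate \eqref{evol} over $(t_1,t_2)$ with $\Phi=\kappa\phi$. The boundary terms and the term with $\partial_t\phi$ converge by Proposition \ref{limit}. It remains to show
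\begin{equation}\label{goal}
\limsup_i\int_{t_1}^{t_2}b_i\,dt\le\int_{t_1}^{t_2}b\,dt,
\end{equation}
where, since $h_i$ and $h$ are normal,
\begin{align*}
b_i(t)&=\int\kappa\big\{-\phi|h_i|^2+h_i\cdot(\nabla\phi-\phi u_i)+(\nabla\phi\cdot\nu_i)(u_i\cdot\nu_i)\big\}\,d\mu^i_t\\
&\qquad+\int\kappa'\phi\,(\nu_i\cdot e_z)\,\nu_i\cdot(h_i+u_i)\,d\mu^i_t,\\
b(t)&=\int\big\{-\phi|h|^2+h\cdot(\nabla\phi-\phi u)+(\nabla\phi\cdot\nu)(u\cdot\nu)\big\}\,d\sigma_t.
\end{align*}

Fix a good $t$ and a subsequence on which $Q_i(t)$ is bounded. We claim that $\limsup b_i(t)\le b(t)$ along it. The integral containing $\kappa'$ tends to $0$ by \eqref{tilt}, Lemma \ref{tr} and the Cauchy--Schwarz inequality. If $u_i$ and $u$ are both replaced by one smooth field $w(x)$, the claim follows from \eqref{c1}--\eqref{c3}. By Lemma \ref{tr}, \eqref{trace} and \eqref{ui}, the error made by this replacement is in the limit at most a constant, independent of $w$, times $\|u(\cdot,t)-w\|_{W^{1,p}(\Omega)}$. This can be made arbitrarily small, and the claim follows.

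Now let $\e>0$. Young's inequality and Lemma \ref{tr} give
\[
b_i(t)-\e Q_i(t)\le C_\e\lambda(t)^2-\tfrac\e2Q_i(t).
\]
So $Q_i(t)$ is bounded along any subsequence on which the left side is bounded below. By the claim, $\limsup_i(b_i-\e Q_i)\le b$ at every good time, now along the whole sequence. Fatou's lemma, with the integrable majorant $C_\e\lambda^2$, and \eqref{Q} give \eqref{goal} up to an error $C\e$. Let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We begin with three observations. First, for $t>0$ and $0\le\phi\in C^1_c(\R^n)$, Proposition \ref{brakke} implies
\begin{equation}\label{left}
\sigma_t(\phi)\le\liminf_{t'\uparrow t}\sigma_{t'}(\phi).
\end{equation}
By monotone approximation this also holds for $\phi=\rho_{y,\tau}$.

Second, let $t_0$ be good or $0$, let $t_0<t\le\min\{T,t_0+1\}$ and let $0<\tau\le1$. Then
\begin{equation}\label{mono2}
\sigma_t(\rho_{y,\tau})\le\sigma_{t_0}(\rho_{y,\tau+t-t_0})+C(t-t_0)^\zeta.
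\end{equation}
For good $t$ this is the limit of \eqref{mono}, because the tails are controlled by \eqref{tail} and $(\sigma\times\Lm^1)(\rho_{(y,0),\tau})=\sigma(\rho_{y,\tau})$. It extends to all $t$ by \eqref{left}. Letting $\tau\downarrow0$ at a point with a tangent plane, we get for good $t$
\begin{equation}\label{theta}
1\le\theta(y,t)\le\sigma_{t_0}(\rho_{y,t-t_0})+C(t-t_0)^\zeta\qquad\text{for $\sigma_t$-a.e.\ }y.
\end{equation}

Third, for any open ball $B$,
\begin{equation}\label{const}
\sigma_t(B)=0\text{ for all }t\le t_1\quad\Longrightarrow\quad\varphi(\cdot,t)=\chi_{\Omega_0}\text{ in $B$ for all }t\le t_1.
\end{equation}
Indeed, by \eqref{sigma} $\varphi(\cdot,t)$ equals $0$ or $1$ throughout $B$, and this value is continuous in $t$.

Now let $\Omega=\R^n$. By \eqref{theta} and \eqref{tail} there is $\delta=\delta(T)>0$ such that $\spt\sigma_t$ lies within distance $1$ of $\spt\sigma_{t_0}$ whenever $t$ is good and $t-t_0\le\delta$. Any good $t\le T$ is reached from $0$ in at most $2T/\delta+1$ such steps. By \eqref{left}, all the measures $\sigma_t$ with $t\le T$ are therefore supported in one ball. By \eqref{const}, so are the functions $\varphi(\cdot,t)$.

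Thus, for either choice of $\Omega$, our local bounds are global. Assertions (1) and (2) follow from \eqref{sigma} and Propositions \ref{limit}, \ref{cyl} and \ref{brakke}. In particular, the parity statement is the integrality of $\frac12(\sigma_t-\|\nabla\varphi(\cdot,t)\|)$. Assertion (3) follows from \eqref{trace} and \eqref{sigma} if $p\le n$, and from Morrey's inequality if $p>n$.

For (4), put $d(y)=\dist(y,M_0)$. We claim that
\begin{equation}\label{flat}
\sigma_0(\rho_{y,\tau})\le e^{-d(y)^2/4\tau}+o(1)\qquad\text{as }\tau\downarrow0,\text{ uniformly in }y.
\end{equation}
It suffices to consider sequences along which $d(y)/\sqrt\tau$ has a limit $\ell\in[0,\infty]$. If $\ell=\infty$, use \eqref{tail}. Otherwise dilate by $\tau^{-1/2}$ about $y$. Since $M_0$ is compact and $C^1$, a subsequence of the dilations converges locally in $C^1$ to a hyperplane at distance $\ell$ from the origin. By \eqref{tail} the integrals converge to the Gaussian integral over that hyperplane, which is $e^{-\ell^2/4}$. This proves \eqref{flat}.

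With $t_0=0$, \eqref{theta} now reads $1\le\theta(y,t)\le e^{-d(y)^2/4t}+o(1)$. Hence $\theta=1$ for all small good $t$, and parity gives $\sigma_t=\|\nabla\varphi(\cdot,t)\|$.
\end{proof}

The last inequality also forces $d(y)^2/t\to0$. Using \eqref{left} for the times that are not good, we obtain
\begin{equation}\label{height}
\sup\{d(y):y\in\spt\sigma_t\}=o(\sqrt t)\qquad\text{as }t\downarrow0.
\end{equation}

\subsection{Regularity}
We state the regularity theory in the form we need. Part (i) below is \cite[Theorem 3.2]{KT} and \cite[Theorem 3.3]{Ton}. Part (ii) is the local regularity theorem of those papers, in the formulation of \cite[Theorems 2.2 and 2.3]{ST} with $R=1$, $\nu=\frac12$ and time shifted by $1$. Let $Z_r=B^{n-1}_r\times\R\subset\R^n$. Let $\psi_0\in C_c^\infty(B_1^{n-1})$ be the square of the cut-off function fixed in \cite{ST}, regarded also as a function on $Z_2$.

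\begin{thm}\label{kt}
Let $V_t$, for $t$ in an interval, be $(n-1)$-varifolds in an open set $U\subset\R^n$ which have unit density for a.e.\ $t$ and satisfy \eqref{weak} in $U$. Assume that $\|V_t\|(B_r(x))\le D_1r^{n-1}$ for all $t$ and all $B_r(x)\subset U$. With $s,q,\zeta$ as in \eqref{exp}, assume that
\[
\|u\|:=\Big(\int\|u(\cdot,t)\|^q_{L^s(\|V_t\|)}\,dt\Big)^{1/q}<\infty.
\]
\begin{itemize}
\item[(i)] For a.e.\ $t$, all points of $\spt\|V_t\|$ outside a relatively closed $\Hm^{n-1}$-null set are $C^{1,\zeta}$ regular.
\item[(ii)] There are $\e_0,C_0>0$, depending only on $n,s,q,D_1$, with the following property. Suppose that $U=Z_2$, that the interval is $[0,1]$, and that
\begin{itemize}
\item[(A)] $\e:=\|u\|+\big(\int_0^1\!\int x_n^2\,d\|V_t\|dt\big)^{1/2}<\e_0$,
\item[(B)] $\|V_{1/5}\|(\psi_0)\le\frac32\int_{\R^{n-1}}\psi_0$,
\item[(C)] the support of $d\|V_t\|dt$ meets $Z_{1/2}\times\{1\}$.
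\end{itemize}
Then for $\frac34\le t<1$ the set $\spt\|V_t\|\cap Z_{1/2}$ is the graph of a function $F(\cdot,t)$ over $B_{1/2}^{n-1}$, and the parabolic $C^{1,\zeta}$ norm of $F$ is at most $C_0\e$.
\end{itemize}
If $u$ is parabolically $\alpha$-H\"older continuous, both parts hold with $C^{2,\alpha}$ in place of $C^{1,\zeta}$, with $\|u\|$ replaced by the H\"older norm, and with constants depending on $n,\alpha,D_1$. In that case \eqref{mcf} holds classically at the regular points.
\end{thm}

\begin{proof}[Proof of Theorem \ref{reg}]
Assertion (1) and its counterpart in (3) follow from Theorem \ref{exist} and Theorem \ref{kt}(i). Note that the trace of a continuous Sobolev function is its restriction, as one sees by mollifying.

For the rest, take $x\in M_0$ and a small $r>0$. Choose coordinates in which $x=0$ and the tangent plane of $M_0$ at $x$ is $P=\{y_n=0\}$. Rescale space by $1/r$, time by $1/r^2$ and $u$ by $r$. In what follows $o(1)$ refers to $r\to0$ and is uniform in $x$. By \eqref{height} and the $C^1$ regularity of $M_0$, within any fixed ball the rescaled supports lie in $\{|y_n|\le o(1)\}$ for all $t\in[0,1]$. We may therefore restrict the rescaled flow to $B_2^{n-1}\times(-2,2)$ and regard it as a flow in $Z_2$. It has unit density for a.e.\ $t$, and $D_1$ is independent of $x$ and $r$. We check the three conditions.

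(A) The rescaled norm $\|u\|$ is $O(r^\zeta)$, or $O(r)$ in the H\"older case. Together with the height bound this gives $\e=o(1)$.

(B) Let $\sigma$ be any limit, as $r\to0$ with $x$ allowed to vary, of the unrestricted rescaled measures at time $\frac15$. It is supported in $P$. By \eqref{mono2} with $t_0=0$ and \eqref{flat}, $\sigma(\rho_{y,\tau})\le1$ for all $y\in P$ and $\tau>0$. Since $\rho_{y,\tau}$ is the heat kernel of $P$, letting $\tau\downarrow0$ gives $\sigma\le\Hm^{n-1}\lfloor_P$. Hence (B) holds for all small $r$.

(C) By \eqref{const}, for all $t\in[0,1]$ the rescaled $\varphi(\cdot,t)$ equals $1$ on one of the sets $B_2^{n-1}\times(1,2)$ and $B_2^{n-1}\times(-2,-1)$, and $0$ on the other. By \eqref{sigma}, the mass in $Z_{1/4}$ is thus at least $\Lm^{n-1}(B_{1/4}^{n-1})$ at all these times. This implies (C).

We apply Theorem \ref{kt}(ii) and return to the original variables, with $t=\frac78r^2$. For all small $t$ and all $x\in M_0$, in a cylinder about $x$ of size comparable to $\sqrt t$, the set $\spt\|V_t\|$ is a graph over the tangent plane of $M_0$ at $x$. This graph has height $o(\sqrt t)$ and slope $o(1)$, and it consists of regular points. By \eqref{height} these cylinders cover $\spt\|V_t\|$. This proves (2), the rest of (3), and the distance estimate in (4).

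Finally, cover $M_0$ by finitely many rotated cylinders $B^{n-1}_R\times(-R,R)$ centered on $M_0$, such that in each doubled cylinder $M_0$ is the graph of a function $g$ with $|\nabla g|\le\frac14$. Fix $y'\in B_R^{n-1}$ and let $x=(y',g(y'))$. By \eqref{height}, the segment $\{y'\}\times(-R,R)$ can meet $\spt\|V_t\|$ only within distance $o(\sqrt t)$ of $x$. There the support is the graph just found. The segment makes a definite angle with the tangent plane of $M_0$ at $x$, so it crosses this graph exactly once. At the crossing, the tangent plane of the graph is $o(1)$-close to that of $M_0$ at $x$. Thus $\spt\|V_t\|$ is, in this cylinder, the graph of a function $g_t$ with $\|g_t-g\|_{C^1(B_R^{n-1})}\to0$.
\end{proof}

\section{Final remarks}
\subsection{Comparison with the Allen--Cahn limit}
The argument of \cite{TT} also shows that solutions of the Allen--Cahn equation with transport term converge, along a subsequence, to a generalized solution. That fact is of independent interest. It is not part of the two main theorems and is not reproved here. Since \eqref{mcf} can have several solutions when $u$ is not Lipschitz \cite[Section 9]{TT}, we do not claim that the two constructions select the same one.

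\subsection{The role of subcriticality}
The construction in Section 3 does not use $\zeta>0$, and neither does the passage to the limit once \eqref{bounds} is known. In the existence proof this condition serves only to make the last term of \eqref{pre} finite, and small on short time intervals. An extension of the method to critical exponents would need a substitute for that estimate.

\end{document}
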